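\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\DeclareMathOperator{\Div}{div}

\title[Uniqueness of globally positive solutions]
{A short proof of uniqueness of globally positive solutions
of linear parabolic PDEs with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Fix a bounded domain $\Omega$ in $\R^n$ with $C^2$ boundary and outer unit
normal $N$. This note is about the equation
\begin{equation}
u_t=\Div\bigl(a(x)\nabla u\bigr)+a_0(t,x)u,
\qquad t\in\R,\ x\in\Omega, \tag{1a}
\end{equation}
under the oblique boundary condition
\begin{equation}
\nu(x)\cdot\nabla u+c(x)u=0,
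\qquad t\in\R,\ x\in\pO. \tag{1b}
\end{equation}
The matrix $a=(a_{ij})$ is symmetric, positive definite and of class $C^1$
on $\Ob$, and $a_0\in L^\infty(\R\times\Omega)$. The vector field $\nu$ and
the function $c$ are of class $C^1$ on $\pO$, with $\nu\cdot N>0$ and
$c\ge0$.

We give a short proof of the following theorem of Mierczy\'nski \cite{M},
under his hypotheses (see Corollary~\ref{cor:main}).

\begin{maintheorem}
If $u_1$ and $u_2$ are nonnegative solutions of {\rm(1a)+(1b)} on
$\R\times\Ob$, neither of them identically zero, then $u_1=\kappa u_2$ for
some constant $\kappa>0$.
\end{maintheorem}

The proof in \cite{M} builds a skew-product semiflow over the weak$^*$ hull
of $a_0$, and then uses the exponential separation theorem of
Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak \cite{PT} and the adjoint problem.
Pol\'a\v{c}ik \cite{P} later gave a simple approach to such uniqueness
theorems, based on solutions of the adjoint equation. The work closest to
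ours is that of H\'uska \cite{H}. He treats oblique problems through an
elliptic-type Harnack inequality, obtained from the theory of equations with
measurable coefficients; see \cite{HPS} for the Dirichlet problem. His
setting is more general than ours.

The idea here is to remove $a_0$ before doing any analysis. Over a time
interval of length $2$, a bounded potential changes a nonnegative solution
by at most a fixed factor. So it is enough to bound a single operator, the
time-$2$ map of the equation with $a_0=0$, above and below by multiples of
$f\mapsto\int_\Omega f$. One explicit test function shows that this equation
cannot lose its mass too quickly, and compactness does the rest. No Harnack
inequality is quoted. We need no adjoint problem, no limiting equations, and
no regularity theory or strong maximum principle for the nonautonomous
equation. Apart from textbook analysis, the only inputs are the generation
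theorem and the maximum principle for the elliptic operator
$\Div(a\nabla\,\cdot\,)$.

The individual devices have precedents. Comparison with the equation without
potential is familiar from Feynman--Kac theory, and Doeblin-type bounds were
applied to nonautonomous growth--diffusion equations in \cite{BCG}. Our last
step, from a bound on $\max/\min$ to uniqueness, is a standard argument in
the tradition of Birkhoff \cite{Bi}; compare \cite{H,HPS}. For conormal
boundary conditions, Theorem~\ref{thm:two} also follows from results of
\cite{AEG}, which use the adjoint semigroup. What we contribute is the short
route through these ideas, in which Lemma~\ref{lem:mass} takes the place of
both the adjoint problem and the local Harnack estimates.

\setcounter{section}{-1}
\section{Preliminaries}

Write $\|\cdot\|_1$ for the norm of $L^1(\Omega)$, and put
$Lg:=\Div(a\nabla g)$ and
\[
D_q:=\{g\in W^{2,q}(\Omega):\ \nu\cdot\nabla g+cg=0\text{ on }\pO\},
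\qquad 1<q<\infty,
\]
with the norm of $W^{2,q}(\Omega)$. Fix $p\in(n,\infty)$. Then $D_p$ embeds
continuously in $C^1(\Ob)$ and compactly in $C(\Ob)$.

We quote the following classical facts from Amann \cite{A}. Part (b) is
Hopf's maximum principle, with the boundary point lemma, in the form for
Sobolev functions that goes back to Bony \cite{Bo}.

\begin{theorem}\label{thm:quoted}
{\rm(a)} For $1<q<\infty$ the operator $L$ with domain $D_q$ generates an
analytic $C_0$-semigroup on $L^q(\Omega)$. These semigroups are the
restrictions of one positive analytic $C_0$-semigroup $S(t)$ on
$L^1(\Omega)$. The domain of its generator embeds continuously in
$W^{1,1}(\Omega)$.

{\rm(b)} For all sufficiently large $\lambda$, if $z\in D_p$ is nonzero and
$\lambda z-Lz\ge0$, then $z>0$ everywhere on $\Ob$.
\end{theorem}

The next lemma collects the usual smoothing and strong positivity properties
of $S$. We include the proof because, with $C^1$ coefficients, solutions need
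not be classical. The use of analyticity in (b) is a known device; see
\cite{MR,AEG}.

\begin{lemma}\label{lem:std}
{\rm(a)} For $t>0$ the operator $S(t):L^1(\Omega)\to D_p$ is bounded. For
$f\in L^1(\Omega)$ the map $t\mapsto S(t)f\in D_p$ is real analytic on
$(0,\infty)$, with derivative $LS(t)f$.

{\rm(b)} If $f\in L^1(\Omega)$ is nonnegative and nonzero, then $S(1)f>0$
everywhere on $\Ob$.
\end{lemma}

\begin{proof}
(a) At positive times an analytic semigroup maps boundedly into the domain
of its generator. So $S(t)$ maps $L^1$ into $W^{1,1}$ and $L^q$ into
$W^{2,q}$. Finitely many Sobolev embeddings now show that $S(t):L^1\to L^p$
is bounded for every $t>0$. The assertions follow from the analyticity of
the semigroup on $L^p$.

(b) For small $s>0$ we have $S(s)f\ne0$, and $(S(s)f)(x)$ is continuous in
$(s,x)$. Hence there are an open interval $I\subset(0,1)$ and a nonzero
$h\in C_c^\infty(\Omega)$ with $S(s)f\ge h\ge0$ for $s\in I$. It follows
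that $S(1)f\ge S(1-s)h\ge0$ for $s\in I$. Suppose that $(S(1)f)(x)=0$. Then
the analytic function $r\mapsto(S(r)h)(x)$ vanishes on an interval, hence
for all $r>0$. Since $h\in D_p$, for large $\lambda$ the integral
$z=\int_0^\infty e^{-\lambda r}S(r)h\,dr$ converges in $D_p$. It satisfies
$\lambda z-Lz=h$ and $z(x)=0$, contrary to Theorem~\ref{thm:quoted}(b).
\end{proof}

As in \cite{M}, solutions are understood in the mild sense. A \emph{global
solution} is a function $u\in C(\R,L^1(\Omega))$ such that
\begin{equation}
u(t)=S(t-s)u(s)+\int_s^tS(t-r)\bigl[a_0(r,\cdot)u(r)\bigr]\,dr,
\qquad s\le t. \tag{0.1}
\end{equation}
This class contains the mild solutions in every $L^q(\Omega)$,
$1\le q<\infty$, and so also the strong and the classical solutions. Point
values refer to the continuous representative of $u(t)$; for $u\ge0$ its
existence is part of Theorem~\ref{thm:harnack}.

\section{The autonomous equation}

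We first show that a fixed fraction of the mass survives for one unit of
time, even if it starts close to the boundary.

\begin{lemma}\label{lem:mass}
There is $\delta>0$ such that $\|S(1)f\|_1\ge\delta\|f\|_1$ for all
nonnegative $f\in L^1(\Omega)$.
\end{lemma}

\begin{proof}
On $\pO$ write $aN=\theta\nu+\tau$, where $\theta:=(aN\cdot N)/(\nu\cdot N)$.
Then $\tau$ is a $C^1$ vector field tangent to $\pO$. For $g\in D_p$, the
boundary condition and the divergence theorem on the closed hypersurface
$\pO$ give
\[
\int_{\pO}aN\cdot\nabla g
=\int_{\pO}(-\theta cg+\tau\cdot\nabla g)
=-\int_{\pO}\gamma g,
\qquad \gamma:=\theta c+\Div_{\pO}\tau\in C(\pO).
\]
(For $n=1$ we have $\tau=0$.) Choose $K>0$ with $K\,aN\cdot N\ge\gamma$ on
$\pO$. Let $\rho\in C^2(\Ob)$ be nonnegative and equal to
$\operatorname{dist}(\cdot,\pO)$ near $\pO$; such a function exists because
$\pO$ is of class $C^2$ \cite[Lemma 14.16]{GT}. Put
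\[
\varphi:=1+K\rho,\qquad C:=\max_{\Ob}|L\varphi|.
\]
Then $\varphi\ge1$ in $\Omega$, while $\varphi=1$ and $\nabla\varphi=-KN$ on
$\pO$. For nonnegative $g\in D_p$, Green's formula yields
\[
\int_\Omega\varphi\,Lg
=\int_\Omega g\,L\varphi+\int_{\pO}(K\,aN\cdot N-\gamma)\,g
\ge-C\int_\Omega\varphi g .
\]
Take $g=S(t)f$. The function $y(t):=\int_\Omega\varphi\,S(t)f$ is continuous
for $t\ge0$ and satisfies $y'\ge-Cy$ for $t>0$. Thus $y(1)\ge e^{-C}y(0)$,
and $\delta:=e^{-C}/\max\varphi$ has the required property.
\end{proof}

\begin{theorem}\label{thm:two}
There are constants $0<m\le M$ such that, for all nonnegative
$f\in L^1(\Omega)$,
\[
m\|f\|_1\le S(2)f\le M\|f\|_1\qquad\text{on }\Ob .
\]
\end{theorem}

\begin{proof}
The upper bound is contained in Lemma~\ref{lem:std}(a). By the same lemma,
the closure $G$ in $C(\Ob)$ of the set
\[
\{S(1)f:\ f\ge0,\ \|f\|_1=1\}
\]
is compact. Its elements are nonnegative, and by Lemma~\ref{lem:mass} none
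of them is zero. So, by Lemma~\ref{lem:std}, the function
$(g,x)\mapsto(S(1)g)(x)$ is continuous and positive on the compact set
$G\times\Ob$. Let $m$ be its minimum.
\end{proof}

\section{Comparison and uniqueness}

The potential enters only through the number
$R:=\|a_0\|_{L^\infty(\R\times\Omega)}$ and the following lemma.

\begin{lemma}\label{lem:comp}
If $u$ is a global solution and $u(s)\ge0$, then for all $t\ge s$
\[
0\le e^{-R(t-s)}S(t-s)u(s)\le u(t)\le e^{R(t-s)}S(t-s)u(s)
\qquad\text{a.e.\ in }\Omega .
\]
\end{lemma}

\begin{proof}
We may take $s=0$. Put $z(t):=e^{Rt}u(t)$ and $z_0(t):=S(t)u(0)$. By (0.1)
and Fubini's theorem,
\[
z=z_0+Qz,\qquad\text{where}\quad
(Qz)(t):=\int_0^tS(t-r)\bigl[(a_0(r,\cdot)+R)z(r)\bigr]\,dr .
\]
On $C([0,T],L^1(\Omega))$ the Volterra operator $Q$ satisfies
$\|Q^k\|\le C_T^k/k!$ for some constant $C_T$, so $z=\sum_{k\ge0}Q^kz_0$.
Since $0\le a_0+R\le2R$ and $S(t-r)z_0(r)=z_0(t)$, induction gives
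\[
0\le(Q^kz_0)(t)\le\frac{(2Rt)^k}{k!}\,z_0(t).
\]
Summing over $k$, we get $z_0(t)\le z(t)\le e^{2Rt}z_0(t)$.
\end{proof}

\begin{theorem}\label{thm:harnack}
Put $H:=e^{4R}M/m$, and let $u$ be a nonnegative global solution. Then for
every $t\in\R$ we have $u(t)\in C(\Ob)$ and
\begin{equation}
\max_{\Ob}u(t)\le H\min_{\Ob}u(t). \tag{2.1}
\end{equation}
Unless $u$ is identically zero, it is positive everywhere on $\R\times\Ob$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:comp} and Theorem~\ref{thm:two} give
\begin{equation}
e^{-2R}m\,\|u(t-2)\|_1\le u(t)\le e^{2R}M\,\|u(t-2)\|_1
\qquad\text{a.e.\ in }\Omega. \tag{2.2}
\end{equation}
In particular $u(t)$ is bounded. By Lemma~\ref{lem:comp}, the continuous
function $S(\varepsilon)u(t-\varepsilon)$ lies between
$e^{-R\varepsilon}u(t)$ and $e^{R\varepsilon}u(t)$, so it tends to $u(t)$ in
$L^\infty(\Omega)$ as $\varepsilon\downarrow0$. Hence $u(t)\in C(\Ob)$ and
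(2.2) holds on all of $\Ob$. This proves (2.1).

If $u(t)$ vanishes at some point, then repeated use of (2.2) gives
$u(t-2k)=0$ for all $k\ge1$. Then $u$ is identically zero by
Lemma~\ref{lem:comp}.
\end{proof}

We can now prove the theorem stated at the beginning.

\begin{corollary}\label{cor:main}
For any two nonnegative global solutions $u_1$, $u_2$ of {\rm(1a)+(1b)},
neither of them identically zero, there is $\kappa>0$ such that
$u_1=\kappa u_2$ on $\R\times\Ob$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:harnack} we may define
\[
\alpha(t):=\min_{\Ob}\frac{u_1(t)}{u_2(t)},\qquad
\beta(t):=\max_{\Ob}\frac{u_1(t)}{u_2(t)} .
\]
Lemma~\ref{lem:comp}, applied to $u_1-\alpha(s)u_2$ and to
$\beta(s)u_2-u_1$, shows that $\alpha$ is nondecreasing and $\beta$ is
nonincreasing. Put
\[
\kappa:=\inf_{\R}\alpha=\lim_{s\to-\infty}\alpha(s)\ge0 .
\]
Then $w:=u_1-\kappa u_2$ is a nonnegative global solution. Applying (2.1) to
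$w$ and to $u_2$, we obtain for $s\le t$
\[
\beta(t)-\kappa\le\beta(s)-\kappa
\le\frac{\max w(s)}{\min u_2(s)}
\le H^2\,\frac{\min w(s)}{\max u_2(s)}
\le H^2\bigl(\alpha(s)-\kappa\bigr).
\]
Letting $s\to-\infty$ gives $\beta(t)\le\kappa\le\alpha(t)$ for every $t$.
Thus $u_1=\kappa u_2$, and $\kappa>0$ because $u_1$ is not identically zero.
\end{proof}

\end{document}
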